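\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the Frankl--Nie--Wang theorem\\ on matchings in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl, Nie and Wang proved that if $n\ge 200k^3s$ and the expected degree is at least $64ks\log n$, then with high probability every largest subhypergraph of the random $k$-graph with matching number at most $s$ consists of the edges meeting some $s$ vertices. We deduce this from a one-paragraph induction and two applications of Chernoff's inequality. A separate short argument shows that $n\ge 56k^2s$ suffices, which also strengthens their second theorem.
\end{abstract}

\section{Introduction}

A $k$-graph is a family $F$ of $k$-subsets of $[n]$, called edges. Its matching number $\nu(F)$ is the largest number of pairwise disjoint edges. A \emph{cover} is a vertex set meeting every edge, and $F$ is \emph{trivial} if it has a cover of size $\nu(F)$. For $S\subseteq[n]$, let $F_S$ be the family of edges that meet $S$, and let $F-S=F\setminus F_S$.

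Let $G$ be the random $k$-graph containing each $k$-subset of $[n]$ independently with probability $p$. Its expected degree is
\[
D=p\binom{n-1}{k-1}.
\]
The parameters $k\ge2$, $s\ge1$ and $p$ may depend on $n$. (For $k=1$ every family is trivial.) Logarithms are natural, and \emph{whp} means with probability tending to $1$ as $n\to\infty$. We study the following property of $G$.
\begin{quote}
$(\mathrm P_s)$\quad Every non-trivial $F\subseteq G$ with $\nu(F)\le s$ satisfies $|F|<|G_S|$ for some $s$-set $S\subseteq[n]$.
\end{quote}

\paragraph{Known results.}
This is the random version of the matching problem of Erd\H{o}s~\cite{E}. The case $s=1$ was studied by Balogh, Bohman and Mubayi~\cite{BBM}, and was settled by Hamm and Kahn~\cite{HK} for $k<\sqrt{cn\log n}$ with $c<1/4$. The case $k=2$ was studied by Raz~\cite{R}. For general $k$ and $s$, the best results we know are due to Frankl, Nie and Wang. Their main theorem \cite[Theorem~1.3]{FNW} says that $(\mathrm P_s)$ holds whp if
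\begin{equation}\label{old1}
n\ge 200k^3s\quad\text{and}\quad D\ge 64ks\log n.
\end{equation}
Their second theorem \cite[Theorem~1.4]{FNW} allows smaller $n$ at the cost of much larger $D$. It says that $(\mathrm P_s)$ holds whp if, for an integer $t$ with $2\le t\ll k$,
\begin{equation}\label{old2}
56k^{2+1/t}s\le n\le 56k^{2+1/(t-1)}s\quad\text{and}\quad D\ge 8(t+1)k^{t+1}s^t\log n.
\end{equation}
We know of no other proof of either theorem.

\paragraph{What is new.}
Our main contribution is a simpler proof of the main theorem of~\cite{FNW}. It also gives a better constant than~\eqref{old1}.

\begin{thm}\label{main}
If $n\ge 24k^3s$ and $D\ge 64ks\log n$, then $(\mathrm P_s)$ holds whp.
\end{thm}

The proof in~\cite{FNW} first passes to a \emph{resilient} subfamily, one whose matching number $q$ survives the deletion of any vertex. It partitions this subfamily into $q+1$ classes, shows that $q$ of them are intersecting, and treats stars and non-stars separately. This needs upper-tail estimates for two kinds of configuration, fans and cliques.

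We replace all of this by one observation. \emph{A smallest set whose deletion lowers the matching number is either a single vertex or the union of two sets, each avoided by a maximum matching.} A set avoided by a maximum matching meets few edges, so induction applies. We need no resilient subfamily, no partition into classes and no intersecting families. The only facts used about $G$ are its minimum degree and one upper-tail estimate. Smallest sets of this kind appear in \cite[Fact~4.1]{FNW}, where they feed a branching process in the proof of the second theorem. The new step is to split such a set in two and bound each part as a whole.

Section~\ref{sec:main} is the complete proof of Theorem~\ref{main}. Section~\ref{sec:extra} is a supplement, showing by a different argument that the trade-off between \eqref{old1} and~\eqref{old2} is unnecessary.

\begin{thm}\label{strong}
If $n\ge 56k^2s$ and $D\ge 64ks\log n$, then $(\mathrm P_s)$ holds whp.
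\end{thm}

This contains both theorems of~\cite{FNW}, since $8(t+1)k^{t+1}s^t\ge 24k^3s\ge 64ks$ for $k,t\ge2$.

\paragraph{Tools.}
The only result we quote is Chernoff's inequality \cite[Theorem~2.1]{JLR}. For a binomial random variable $Y$ with mean $\mu$, it gives
\begin{equation}\label{chernoff}
\Pr(Y\le 3\mu/4)\le e^{-\mu/32},\qquad
\Pr(Y\ge y)\le (e\mu/y)^y\le 2^{-y}\quad\text{for } y\ge 6\mu,\ y>0.
\end{equation}
Note also that for $1\le j\le k$, the expected number of edges of $G$ containing a given $j$-set is
\begin{equation}\label{mean}
p\binom{n-j}{k-j}\le D\Big(\frac kn\Big)^{j-1}.
\end{equation}

\section{Proof of the main theorem}\label{sec:main}

\begin{lem}\label{peel}
Let $F$ be a $k$-graph with $\nu(F)\le s$. Suppose that for any disjoint sets $A,X$ with $|A|\le k$ and $|X|\le ks$, at most $m$ edges of $F$ meet both $A$ and $X$. Then some vertex set $R$ satisfies
\[
|F-R|\le 2m\,(\nu(F)-|R|).
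\]
\end{lem}

\begin{proof}
We use induction on $\nu(F)$. If $F$ is empty, take $R=\emptyset$. Otherwise let $T$ be a smallest set with $\nu(F-T)<\nu(F)$. Every edge is such a set, so $1\le |T|\le k$. By induction, some $R'$ satisfies
\[
|F-(T\cup R')|\le 2m\,(\nu(F)-1-|R'|).
\]
If $|T|=1$, take $R=T\cup R'$. If $|T|\ge2$, split $T$ into two non-empty parts. By minimality, each part $A$ is avoided by some maximum matching of $F$. The vertex set $X$ of that matching has size at most $ks$ and meets every edge of $F$, so at most $m$ edges of $F$ meet $A$. Hence at most $2m$ edges of $F$ meet $T$, and we can take $R=R'$.
\end{proof}

Such a set $R$ lets us compare $F$ with a trivial family.

\begin{lem}\label{compare}
Let $c>0$ and $n\ge s$. Suppose that for every $s$-set $S$ and every $x\in S$, more than $c$ edges of $G$ meet $S$ exactly in $x$. Let $F\subseteq G$ be non-trivial with $\nu(F)\le s$, and suppose that $|F-R|\le c\,(\nu(F)-|R|)$ for some $R$. Then $|F|<|G_S|$ for some $s$-set $S$.
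\end{lem}

\begin{proof}
We have $|R|\le\nu(F)$, and equality would make $R$ a cover of size $\nu(F)$. So $|R|<\nu(F)\le s$, and any $s$-set $S\supset R$ satisfies
\[
|G_S|>|G_R|+c\,(s-|R|)\ge |F_R|+|F-R|=|F|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Whp $G$ has the following two properties.
\begin{enumerate}
\item[(a)] Every vertex has degree greater than $3D/4$.
\item[(b)] For any disjoint $A,X$ with $|A|\le k$ and $|X|\le ks$, at most $D/4$ edges meet both $A$ and $X$.
\end{enumerate}
Indeed, by~\eqref{chernoff}, property (a) fails with probability at most $ne^{-D/32}\le n^{1-2ks}$. For (b) we may enlarge the sets so that $|A|=k$ and $|X|=ks$, which leaves at most $n^{2ks}$ pairs. By~\eqref{mean}, the expected number of edges meeting both sets is at most $k\cdot ks\cdot Dk/n\le D/24$. So by~\eqref{chernoff}, property (b) fails with probability at most $n^{2ks}2^{-D/4}\le n^{-6ks}$.

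Assume (a) and (b). If $x$ lies in an $s$-set $S$, then taking $A=\{x\}$ and $X=S\setminus\{x\}$ shows that more than $D/2$ edges meet $S$ exactly in $x$. Given a non-trivial $F\subseteq G$ with $\nu(F)\le s$, apply Lemma~\ref{peel} with $m=D/4$, and then Lemma~\ref{compare} with $c=D/2$.
\end{proof}

\section{Supplement: the range $n\ge 56k^2s$}\label{sec:extra}

In this range (b) can fail. Instead, we show that a few edges of a family determine a small container for most of the others. The union bound over these few edges is the usual one from the container method~\cite{BMS,ST}. The reduction to a resilient subfamily at the end follows~\cite{FNW}.

Let $\mathbf M=(M_0,\dots,M_k)$ be a sequence of possibly empty matchings of $k$-subsets of $[n]$, no two sharing an edge. Write $V(M_j)$ for the vertex set of $M_j$, and for $0\le j\le k$ put
\[
W_0=\emptyset,\qquad W_{j+1}=W_j\cup V(M_j),\qquad Z_j=W_j\cap V(M_j).
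\]
Call $\mathbf M$ a \emph{$q$-fingerprint} if $|M_j|\le q$ and $|Z_j|\le jq$ for all $j$. Its \emph{container} $C(\mathbf M)$ consists of the $k$-sets $E\notin M_0\cup\dots\cup M_k$ such that
\[
E\cap Z_j\ne\emptyset\quad\text{and}\quad |E\cap W_j|=j\qquad\text{for some } 2\le j\le k.
\]

\begin{lem}\label{container}
Every $k$-graph $H$ with $\nu(H)\le q$ contains a $q$-fingerprint $\mathbf M$ such that each edge of $H$ belongs to some $M_j$, meets $Z_1$, or lies in $C(\mathbf M)$.
\end{lem}

\begin{proof}
For $j=0,\dots,k$ in turn, let $M_j$ be a maximal matching among the edges of $H$ that have not yet been chosen and have exactly $j$ vertices in $W_j$. Then $|M_j|\le q$ and $|Z_j|=j|M_j|\le jq$.

Let $E\in H$ be an edge that is never chosen, and take the largest $j\in\{0,\dots,k\}$ with $|E\cap W_j|\ge j$. Then $|E\cap W_{j+1}|\le j$, so $E\cap W_{j+1}=E\cap W_j$ and this set has size exactly $j$. By the maximality of $M_j$, the edge $E$ contains a vertex of $V(M_j)$. That vertex lies in $E\cap W_{j+1}\subseteq W_j$, and hence in $Z_j$. As $Z_0$ is empty, $E$ meets $Z_1$ or lies in $C(\mathbf M)$.
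\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Property (a) holds whp as before. So do the following.
\begin{enumerate}
\item[(c)] Every pair of vertices lies in at most $D/(8ks)$ edges of $G$.
\item[(d)] For $1\le q\le s$, every $q$-fingerprint $\mathbf M$ contained in $G$ satisfies $|G\cap C(\mathbf M)|\le qD/2$.
\end{enumerate}
The mean in (c) is at most $Dk/n\le D/(56ks)$. By~\eqref{chernoff}, property (c) fails with probability at most $n^22^{-8\log n}=o(1)$.

For (d), fix a $q$-fingerprint $\mathbf M$. Each member of $C(\mathbf M)$ contains, for some $j\ge2$, a vertex of $Z_j$ and $j-1$ further vertices of $W_j$. Since $|W_j|\le jks$, inequality~\eqref{mean} gives
\[
p\,|C(\mathbf M)|\le\sum_{j=2}^k jq\,\frac{(jks)^{j-1}}{(j-1)!}\,D\Big(\frac kn\Big)^{j-1}
\le qD\sum_{j\ge2}\Big(\frac4{56}\Big)^{j-1}=\frac{qD}{13}.
\]
Here we used $j^j/(j-1)!\le4^{j-1}$, which follows by induction from $(1+1/j)^{j+1}\le4$. Thus $|G\cap C(\mathbf M)|>qD/2$ has probability at most $2^{-qD/2}$. This event is independent of the event that $G$ contains $\mathbf M$, because $C(\mathbf M)$ has no edge of $\mathbf M$.

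The matchings in a fingerprint share no edges, and $p\binom nk=nD/k$. So the expected number of $q$-fingerprints in $G$ is at most
\[
\bigg(\sum_{i=0}^q\Big(\frac{nD}k\Big)^i\bigg)^{k+1}
\le\Big(1+\frac{nD}k\Big)^{2kq}
\le\big(n^2e^{D/(8k)}\big)^{2kq}\le e^{5qD/16},
\]
where we used $n\ge8$ and $4k\log n\le D/16$. Hence (d) fails with probability at most
\[
\sum_{q\ge1}e^{5qD/16}\,2^{-qD/2}\le\sum_{q\ge1}e^{-qD/48}=o(1).
\]

Assume (a), (c) and (d), and let $F\subseteq G$ be non-trivial with $\nu(F)\le s$. Choose a maximal set $R$ with $\nu(F-R)\le\nu(F)-|R|$; the empty set has this property. Put $H=F-R$ and $q=\nu(F)-|R|$. Then $\nu(H)\le q\le s$, and $q\ge1$ because $F$ is non-trivial. By the maximality of $R$, each $x\notin R$ is avoided by a matching of size $q$ in $H$. Every edge of $H$ meets the vertex set of this matching, so by (c) the degree of $x$ in $H$ is at most $kq\cdot D/(8ks)\le D/8$. Since $|Z_1|\le q$, Lemma~\ref{container} and (d) give
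\[
|F-R|\le (k+1)q+\frac{qD}8+\frac{qD}2\le\frac{11}{16}\,qD.
\]
Finally, if $x$ lies in an $s$-set $S$, then by (a) and (c) more than $3D/4-D/(8k)\ge 11D/16$ edges of $G$ meet $S$ exactly in $x$. Lemma~\ref{compare} with $c=11D/16$ completes the proof.
\end{proof}

\end{document}
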